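\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\Spl}{\mathcal S}
\newcommand{\Red}{\mathcal R}
\newcommand{\simp}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Albert algebras and the canonical dimension of $F_4$ and $E_6$}
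\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical dimension of an algebraic group counts the parameters needed to split its torsors generically. Its version at a prime $p$ is known for all split simple groups, but the invariant itself is rarely known when there is more than one torsion prime. We prove that, in characteristic not $2$ or $3$, the split groups $F_4$ and simply connected $E_6$ have canonical dimension $8$. This is the maximum of the values $3$ and $8$ at the primes $2$ and $3$, whereas for $\PGL_6$ the local values add up. The proof attaches to every Albert algebra a torsor under a special unitary group of degree $3$ which splits its mod $2$ and mod $3$ invariants at once.

As an application we compute the canonical dimension of every flag variety of type $F_4$ or of strongly inner type $E_6$.
\end{abstract}

\maketitle
\tableofcontents

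\section{Introduction}

Generic splitting fields are a standard tool in the study of algebraic structures over a field. Examples include the function fields of conics and of Severi--Brauer varieties in the work of Witt and Amitsur, and Knebusch's splitting tower of a quadratic form. Berhuy and Reichstein \cite{BR} asked how small such a field can be, and called the resulting invariant the canonical dimension. Most known methods for computing it work one prime at a time. In this paper we compute it for two exceptional groups for which two primes interact.

All fields are assumed to have characteristic different from $2$ and $3$.

\medskip
\noindent
{\bf Canonical dimension of split groups.}
Let $X$ be a variety over a field $F$. Its \emph{canonical dimension} $\cd(X)$ is the least $d$ with the following property: every extension of $F$ over which $X$ has a point contains a subextension of transcendence degree at most $d$ over which $X$ has a point. Allowing auxiliary extensions of degree prime to $p$ gives the \emph{canonical $p$-dimension} $\cd_p(X)\le\cd(X)$; see Definition~\ref{d:cd}. For an algebraic group $G$ over $k$, one defines $\cd(G)$ and $\cd_p(G)$ by taking the maximum over all $G$-torsors over extensions of $k$.

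For split simple $G$, the numbers $\cd_p(G)$ were determined by Karpenko--Merkurjev \cite{KM06} and Zainoulline \cite{Za}. In particular
\[
\cd_2(F_4)=\cd_2(E_6^{\simp})=3,\qquad \cd_3(F_4)=\cd_3(E_6^{\simp})=8,
\]
and the values at other primes are $0$. Much less is known about $\cd(G)$. As far as we know, the only exceptional group for which it has been computed is $G_2$, which has a single torsion prime and $\cd(G_2)=3$ \cite{BR}. The basic result with two torsion primes is due to Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM}. Using the classification of rational surfaces, they proved in characteristic $0$ that
\[
\cd(\PGL_6)=3=\cd_2(\PGL_6)+\cd_3(\PGL_6),
\]
and they conjectured the same additivity for all Severi--Brauer varieties. Additivity for $F_4$ and $E_6^{\simp}$ would give the value $11$. Our main result shows that the prime $2$ in fact costs nothing.

\begin{ithm}\label{it:main}
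Let $k$ be a field of characteristic not $2$ or $3$. For the split groups $F_4$ and $E_6^{\simp}$ over $k$,
\[
\cd(F_4)=\cd(E_6^{\simp})=8.
\]
\end{ithm}

What is new here is the upper bound. We do not determine the canonical dimension of the adjoint group of type $E_6$; for it we show only that $16\le\cd(E_6^{\ad})\le 19$ (Proposition~\ref{p:adj}).

\medskip
\noindent
{\bf A generic splitting variety.}
Torsors under $F_4$ correspond to Albert algebras, the $27$-dimensional exceptional simple Jordan algebras. An Albert algebra $J$ over $F$ has invariants
\[
f_3(J)\in H^3(F,\Z/2),\qquad f_5(J)\in H^5(F,\Z/2),\qquad g_3(J)\in H^3(F,\Z/3),
\]
and $J$ is split exactly when $f_3(J)$ and $g_3(J)$ both vanish. We deduce Theorem~\ref{it:main} from the following.

\begin{ithm}\label{it:split}
Let $J$ be an Albert algebra over $F$. There is a smooth affine $F$-variety $Y_J$ of dimension $8$, a torsor under a simply connected group of type $A_2$, such that for every field extension $L/F$,
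\[
Y_J(L)\neq\emptyset\iff J\otimes_FL\text{ is split.}
\]
The variety of Borel subgroups of $\Aut(J)$ is stably birational to $Y_J$.
\end{ithm}

\medskip
\noindent
{\bf Flag varieties.}
Every group of type $F_4$ has the form $\Aut(J)$. Every twist of $E_6^{\simp}$ by an $E_6^{\simp}$-torsor, that is, every simply connected group of \emph{strongly inner} type $E_6$, is the isometry group $\Inv(J)$ of the cubic norm of an Albert algebra. For a nonempty set $\Theta$ of vertices of the Dynkin diagram, numbered as in Bourbaki, let $X_\Theta$ be the corresponding flag variety. Our convention is that singletons give maximal parabolics.

\begin{ithm}\label{it:flag}
Let $X_\Theta$ be a flag variety of $G=\Aut(J)$ or of $G=\Inv(J)$. Then
\[
\cd(X_\Theta)=\max\{\cd_2(X_\Theta),\cd_3(X_\Theta)\},
\]
and this number is given as follows.
\begin{enumerate}
\item If $G=\Aut(J)$, $\Theta=\{4\}$ and $f_5(J)\ne0$, it is $15$.
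\item If $G=\Aut(J)$, $\Theta=\{4\}$ and $f_5(J)=0$, or if $G=\Inv(J)$ and $\Theta\subset\{1,6\}$, it is $8$ when $J$ is a division algebra and $0$ otherwise.
\item In all other cases it is $8$ when $J$ is a division algebra, $0$ when $J$ is split, and $3$ otherwise.
\end{enumerate}
\end{ithm}

\medskip
\noindent
{\bf Methods.}
For a first Tits construction $J=J(A,\lambda)$ one has $f_3(J)=0$, and Theorem~\ref{it:split} is well known: one takes the variety $\Nrd_A(x)=\lambda$ of Merkurjev--Suslin \cite{MS}. A general Albert algebra becomes a first construction only over a quadratic extension $K/F$. The Merkurjev--Suslin variety over $K$ descends to $F$ in many ways, indexed by the unitary involutions on an algebra of degree $3$. We choose the descent so that it also splits $f_3(J)$, which does not change the dimension.

The choice uses the distinguished involutions of Haile--Knus--Rost--Tignol \cite{HKRT}, together with the formula of Petersson--Racine \cite{PR} for $f_3(J)$. The torsors that appear are the standard torsors under special unitary groups. Our criterion for them to be trivial (Proposition~\ref{p:torsor}) is an elementary counterpart of the description of their Rost invariant in \cite[\S31]{KMRT}, and it rests on a result of Merkurjev \cite{Me96} on reduced norms of unitary elements. The lower bounds are taken from \cite{KM03} and \cite{PSZ}.

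\section{Canonical dimension}

\subsection{Classes of fields}

\begin{para}
Fix a field $F$. By a \emph{class} over $F$ we mean a nonempty collection $\C$ of field extensions of $F$ such that, if $L\in\C$ and $L\to L'$ is an $F$-embedding, then $L'\in\C$. A variety $X$ over $F$ defines the class
\[
\C(X)=\{L/F: X(L)\ne\emptyset\}.
\]
\end{para}

\begin{defn}\label{d:cd}
The \emph{canonical dimension} $\cd(\C)$ is the least $d$ such that every $L\in\C$ contains a subextension $L_0\in\C$ with $\trdeg_FL_0\le d$.

For a prime $p$, the \emph{canonical $p$-dimension} $\cd_p(\C)$ is the least $d$ such that every $L\in\C$ has a finite extension of degree prime to $p$ containing a subextension $L_0\in\C$ with $\trdeg_FL_0\le d$.

We write $\cd(X)$ and $\cd_p(X)$ when $\C=\C(X)$.
\end{defn}

For smooth projective varieties, and for torsors under split semisimple groups, these definitions agree with those of \cite{BR,KM06}; see \cite[\S4]{Me09}. An $L$-point of $X$ is defined over the residue field of its image, so
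\begin{equation}\label{e:dim}
\cd_p(X)\le\cd(X)\le\dim X.
\end{equation}
The following lemma is standard.

\begin{lemma}\label{l:pequiv}
Let $\C\subset\C'$ be classes over $F$. If every $L\in\C'$ has a finite extension of degree prime to $p$ which lies in $\C$, then $\cd_p(\C)=\cd_p(\C')$.
\end{lemma}

\begin{proof}
Given $L\in\C'$, pass to an extension of degree prime to $p$ lying in $\C$, and apply the definition of $\cd_p(\C)$. Since $\C\subset\C'$, this gives $\cd_p(\C')\le\cd_p(\C)$.

Conversely, let $L\in\C$. Choose $L'/L$ of degree prime to $p$, and $L_0\subset L'$ in $\C'$ with $\trdeg_FL_0\le\cd_p(\C')$. Choose $M_0/L_0$ of degree prime to $p$ with $M_0\in\C$. The $L'$-algebra $L'\otimes_{L_0}M_0$ has dimension prime to $p$, so one of its residue fields has degree prime to $p$ over $L'$, and hence over $L$. This field contains $M_0$. Thus $\cd_p(\C)\le\cd_p(\C')$.
\end{proof}

\begin{para}\label{para:borel}
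Let $G_0$ be a split semisimple group with Borel subgroup $B_0$, and let $E$ be a $G_0$-torsor over $F$. Then $E/B_0$ is the variety of Borel subgroups of the twisted group ${}^EG_0$. Every $B_0$-torsor over a field is trivial, so
\[
\C(E)=\C(E/B_0)=\{L/F:({}^EG_0)_L\text{ is split}\}.
\]
\end{para}

\subsection{Two known computations}

\begin{thm}[Karpenko--Merkurjev \cite{KM03}; see {\cite[\S90]{EKM}}]\label{t:pfister}
Let $\pi$ be an anisotropic $m$-fold Pfister form over $F$, with $m\ge2$, and let $\C$ be the class of fields over which $\pi$ is hyperbolic. Then
\[
\cd(\C)=\cd_2(\C)=2^{m-1}-1.
\]
\end{thm}

\begin{thm}[Petrov--Semenov--Zainoulline {\cite[\S\S4, 6]{PSZ}}]\label{t:psz}
Let $G$ be a group of type $F_4$ over $F$ which is not split by any finite extension of degree prime to $3$. Then its variety of Borel subgroups has canonical $3$-dimension $8$.
\end{thm}

In the language of \cite{PSZ}, the $J$-invariant of $G$ modulo $3$ is a single integer $j\in\{0,1\}$. It is $0$ exactly when $G$ splits over an extension of degree prime to $3$, and the canonical $3$-dimension is $4(3^j-1)$.

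\section{Unitary groups of degree $3$}

\subsection{Involutions}

\begin{para}\label{para:setup}
Let $K$ be a quadratic \'etale $F$-algebra, with conjugation $z\mapsto\bar z$. Let $B$ be an Azumaya algebra of degree $3$ over $K$, and let $\sigma$ be a \emph{unitary involution} of $B$, that is, an involution which induces conjugation on $K$. We have $\Nrd(\sigma(b))=\overline{\Nrd(b)}$. The $F$-space $\Sym(B,\sigma)$ of elements fixed by $\sigma$ has dimension $9$, and its elements have reduced norm in $F$.

We allow $K=F\times F$. In that case $B=A\times A^{\mathrm{op}}$ for a central simple $F$-algebra $A$, and $\sigma$ exchanges the factors. The setting is therefore stable under all extensions $L/F$. We write $B_L=B\otimes_FL$.

Put $\Int(v)(b)=vbv^{-1}$. The unitary involutions of $B$ are the maps $\Int(v)\circ\sigma$ with $v\in\Sym(B,\sigma)$ invertible \cite[(2.18)]{KMRT}, and $v$ is determined up to $F^\times$. Two involutions are \emph{conjugate} if they are conjugate under $\Int(y)$ for some $y\in B^\times$. We have
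\begin{equation}\label{e:conj}
\Int(y)\circ\bigl(\Int(v)\circ\sigma\bigr)\circ\Int(y)^{-1}
=\Int\bigl(yv\sigma(y)\bigr)\circ\sigma.
\end{equation}
\end{para}

\begin{para}
The trace form on $\Sym(B,\sigma)$ determines a $3$-fold Pfister form, and hence a class $f_3(B,\sigma)\in H^3(F,\Z/2)$. This class is compatible with extension of scalars, and it vanishes if $K=F\times F$. The involution $\sigma$ is called \emph{distinguished} if $f_3(B,\sigma)=0$.
\end{para}

\begin{thm}[Haile--Knus--Rost--Tignol \cite{HKRT}; see {\cite[\S19]{KMRT}}]\label{t:hkrt}
Let $(B,\sigma)$ be as above.
\begin{enumerate}
\item A unitary involution $\sigma'$ of $B$ is conjugate to $\sigma$ if and only if $f_3(B,\sigma')=f_3(B,\sigma)$.
\item The algebra $B$ has a distinguished unitary involution.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:w}
There exists $w\in\Sym(B,\sigma)$ with $\Nrd(w)=1$ such that $\Int(w)\circ\sigma$ is distinguished.
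\end{cor}

\begin{proof}
Choose a symmetric unit $v$ such that $\Int(v)\circ\sigma$ is distinguished, and put $w=v^3/\Nrd(v)$. Then $w$ is symmetric and $\Nrd(w)=1$. Taking $y=v$ in \eqref{e:conj} shows that $\Int(w)\circ\sigma$ is conjugate to $\Int(v)\circ\sigma$.
\end{proof}

\subsection{Reduced norms of unitary elements}

An element $g\in B$ is \emph{unitary} if $g\sigma(g)=1$. Merkurjev \cite[\S6]{Me96} showed, in any degree, that the reduced norms of unitary elements are the quotients $z/\bar z$ with $z\in\Nrd(B^\times)$. We need the following consequence in degree $3$, and include a direct proof.

\begin{lemma}\label{l:unitary}
Let $\varepsilon\in\Nrd(B^\times)$ satisfy $\varepsilon\bar\varepsilon=1$. Then $\varepsilon$ is the reduced norm of a unitary element of $B$.
\end{lemma}

\begin{proof}
If $K=F\times F$, then $\varepsilon=(\Nrd(a),\Nrd(a)^{-1})$ for some $a\in A^\times$, and we take $(a,a^{-1})$. If $K$ is a field and $B\cong M_3(K)$, then $\sigma$ is adjoint to a hermitian form. We take $\operatorname{diag}(\varepsilon,1,1)$ in an orthogonal basis for this form.

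Since the degree is prime, in the remaining case $B$ is a division algebra. Write $\varepsilon=\Nrd(b)$. The $F$-linear map
\[
\Sym(B,\sigma)\longrightarrow\Sym(B,\sigma)/F,\qquad t\longmapsto tb+\sigma(b)t,
\]
goes from a space of dimension $9$ to one of dimension $8$. Choose $t\ne0$ in its kernel, and put $c=tb\in B^\times$. Then $c+\sigma(c)\in F$, so $c$ and $\sigma(c)$ commute. It follows that $h=c\,\sigma(c)^{-1}$ is unitary. As $\Nrd(t)\in F^\times$,
\[
\Nrd(h)=\varepsilon/\bar\varepsilon=\varepsilon^2.
\]
The scalar $\varepsilon$ is also unitary, and has reduced norm $\varepsilon^3$. Hence $\varepsilon h^{-1}$ is unitary with reduced norm $\varepsilon$.
\end{proof}

\subsection{Torsors under special unitary groups}

\begin{para}\label{para:Y}
Let $w\in\Sym(B,\sigma)$ and $\nu\in K^\times$ satisfy $\Nrd(w)=1$ and $\nu\bar\nu=1$. Regard $B$ as an affine space over $F$, and define the closed subscheme
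\[
Y(w,\nu)=\{x\in B: x\sigma(x)=w,\ \Nrd(x)=\nu\}.
\]
The group $\SU(B,\sigma)$ acts on it by right multiplication.

Over a separable closure of $F$ we have $B=M_3\times M_3^{\mathrm{op}}$, $w=(w_1,w_1)$ and $\nu=(\nu_1,\nu_1^{-1})$. The equations for $x=(x_1,x_2)$ become
\[
\det(x_1)=\nu_1,\qquad x_2=x_1^{-1}w_1.
\]
Thus $Y(w,\nu)$ is an $\SU(B,\sigma)$-torsor. In particular it is smooth, affine and geometrically integral, of dimension $8$.
\end{para}

\begin{prop}\label{p:torsor}
For a field extension $L/F$, the variety $Y(w,\nu)$ has an $L$-point if and only if both of the following hold:
\begin{enumerate}
\item $\nu\in\Nrd(B_L^\times)$;
\item $f_3(B,\sigma)_L=f_3(B,\Int(w)\circ\sigma)_L$.
\end{enumerate}
\end{prop}

\begin{proof}
We may extend scalars and assume $L=F$. If $x\in Y(w,\nu)(F)$, then (1) holds. By \eqref{e:conj}, $\Int(x)$ conjugates $\sigma$ to $\Int(w)\circ\sigma$, which gives (2).

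Now assume (1) and (2). By Theorem~\ref{t:hkrt}(1) and \eqref{e:conj},
\[
w=\lambda\, y\sigma(y)\qquad\text{for some }y\in B^\times,\ \lambda\in F^\times.
\]
Taking reduced norms gives $1=\lambda^3\Nrd(y)\overline{\Nrd(y)}$. Hence the element $c=(\lambda\Nrd(y))^{-1}$ of $K^\times$ satisfies $c\bar c=\lambda$, and $z=cy$ satisfies $z\sigma(z)=w$.

It remains to correct the reduced norm of $z$. Put $\varepsilon=\nu/\Nrd(z)$. Then $\varepsilon\in\Nrd(B^\times)$ by (1), and
\[
\varepsilon\bar\varepsilon=\nu\bar\nu/\Nrd(w)=1.
\]
By Lemma~\ref{l:unitary} there is a unitary $g$ with $\Nrd(g)=\varepsilon$. Then $zg\in Y(w,\nu)(F)$.
\end{proof}

\section{Generic splitting of Albert algebras}

\subsection{Invariants and the Tits construction}

\begin{para}\label{para:albert}
We recall the facts we need from \cite[\S\S37--40]{KMRT} and \cite[\S9]{Se}. An Albert algebra $J$ over $F$ is either a division algebra or \emph{reduced}. A reduced algebra consists of the $3\times3$ matrices over an octonion algebra $C$ which are hermitian with respect to a diagonal form. It is split if and only if $C$ is split.

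The invariants $f_3(J)$, $f_5(J)$ and $g_3(J)$ are compatible with extension of scalars. The first two are the classes of a $3$-fold and a $5$-fold Pfister form. They have the following properties.
\begin{enumerate}
\item $J$ is reduced if and only if $g_3(J)=0$. Every $J$ becomes reduced over an extension of degree $1$ or $3$.
\item If $J$ is reduced, then $f_3(J)$ is the class of the norm form of $C$. Thus $J$ is split if and only if it is reduced and $f_3(J)=0$. Every reduced $J$ splits over an extension of degree at most $2$.
\item $J$ has a nonzero nilpotent element if and only if it is reduced and $f_5(J)=0$.
\end{enumerate}
We write $\Red(J)$ and $\Spl(J)$ for the classes of fields over which $J$ becomes reduced and split, respectively.
\end{para}

\begin{para}
Let $(B,\tau)$ be an algebra with unitary involution as in \ref{para:setup}. Let $u\in\Sym(B,\tau)$ and $\mu\in K^\times$ satisfy $\Nrd(u)=\mu\bar\mu$. The Tits construction makes $\Sym(B,\tau)\oplus B$ into an Albert algebra $J(B,\tau,u,\mu)$, and it commutes with extension of scalars. The case $K=F\times F$ is the first Tits construction.
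\end{para}

\begin{thm}[see {\cite[\S\S39--40]{KMRT}}]\label{t:tits}\mbox{}
\begin{enumerate}
\item Every Albert algebra over $F$ is isomorphic to some $J(B,\tau,u,\mu)$.
\item $J(B,\tau,u,\mu)$ is reduced if and only if $\mu\in\Nrd(B^\times)$.
\item $f_3(J(B,\tau,u,\mu))=f_3(B,\Int(u)\circ\tau)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are due to Tits; see also McCrimmon \cite{Mc69,Mc70}. Part (3) is due to Petersson--Racine \cite{PR}.

\subsection{The splitting variety}

\begin{para}\label{para:choice}
Fix an Albert algebra $J=J(B,\tau,u,\mu)$, and put
\[
\sigma=\Int(u)\circ\tau,\qquad \nu=\bar\mu/\mu.
\]
Then $\nu\bar\nu=1$. Choose $w\in\Sym(B,\sigma)$ as in Corollary~\ref{c:w}, and define
\[
Y_J=Y(w,\nu),\qquad Y_J'=Y(1,\nu).
\]
Both are torsors under $\SU(B,\sigma)$.
\end{para}

\begin{prop}\label{p:classes}
We have $\C(Y_J)=\Spl(J)$ and $\C(Y_J')=\Red(J)$.
\end{prop}

\begin{proof}
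Since $\Nrd(u)=\mu\bar\mu$, we have $\nu=\mu\cdot\Nrd(\mu^{-1}u)$. Hence, for every $L/F$,
\[
\nu\in\Nrd(B_L^\times)\iff\mu\in\Nrd(B_L^\times)\iff J_L\text{ is reduced,}
\]
where the second equivalence is Theorem~\ref{t:tits}(2). This identifies condition (1) of Proposition~\ref{p:torsor} for both varieties.

For $Y_J'$, condition (2) always holds, so $\C(Y_J')=\Red(J)$. For $Y_J$, we have $f_3(B,\Int(w)\circ\sigma)=0$ by the choice of $w$, and $f_3(B,\sigma)=f_3(J)$ by Theorem~\ref{t:tits}(3). So condition (2) says that $f_3(J_L)=0$. The result follows from \ref{para:albert}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:split}]
The first assertion is \ref{para:Y} together with Proposition~\ref{p:classes}. Let $X$ be the variety of Borel subgroups of $\Aut(J)$. By \ref{para:borel}, $\C(X)=\Spl(J)=\C(Y_J)$.

Over $F(Y_J)$, the variety $X$ is a split flag variety, so it is rational. Over $F(X)$, the torsor $Y_J$ is trivial. It is then isomorphic to a reductive group of rank $2$, and such groups are rational, by the theorems of Chevalley on the variety of maximal tori and of Voskresenski\u{\i} on $2$-dimensional tori; see \cite{Vo}. Hence $X\times Y_J$ is birational both to $Y_J\times\Pb^{24}$ and to $X\times\Pb^8$.
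\end{proof}

\begin{cor}\label{c:values}
Let $J$ be an Albert algebra over $F$.
\begin{enumerate}
\item If $J$ is a division algebra, then $\cd(\C)=\cd_3(\C)=8$ for $\C=\Spl(J)$ and for $\C=\Red(J)$.
\item If $J$ is reduced but not split, then $\cd(\Spl(J))=\cd_2(\Spl(J))=3$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{p:classes} and \eqref{e:dim}, both classes in (1) have canonical dimension at most $8$. If $J$ is a division algebra then $g_3(J)\neq0$. By restriction and corestriction, this class stays nonzero over every finite extension of degree prime to $3$. Theorem~\ref{t:psz} therefore gives $\cd_3(\Spl(J))=8$. By \ref{para:albert}(2), Lemma~\ref{l:pequiv} applies to $\Spl(J)\subset\Red(J)$ with $p=3$, so $\cd_3(\Red(J))=8$ as well. This proves (1).

In case (2), $\Spl(J)$ is the class of splitting fields of the norm form of $C$. This is an anisotropic $3$-fold Pfister form, so Theorem~\ref{t:pfister} applies.
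\end{proof}

\begin{remark}
Suppose that $f_3(J)$ and $g_3(J)$ are both nonzero. Let $Q$ be the quadric threefold defined by a $5$-dimensional subform of the Pfister form of $f_3(J)$. Then $\cd_3(Y_J')=\dim Y_J'=8$ and $\cd_2(Q)=\dim Q=3$, so neither variety can be replaced by a smaller one. Nevertheless $\C(Y_J'\times Q)=\C(Y_J)$, so the $11$-dimensional product has canonical dimension $8$.
\end{remark}

\section{The groups $F_4$ and $E_6$}

\subsection{Split groups}

\begin{para}\label{para:indices}
We use the following standard description of the Tits indices of $\Aut(J)$ and $\Inv(J)$; see \cite{Ti}.
\begin{enumerate}
\item $\Aut(J)$ is split if and only if $J$ is split, and it is isotropic if and only if $J$ has a nonzero nilpotent element. If it is isotropic but not split, the only circled vertex is $4$.
\item $\Inv(J)$ is anisotropic if $J$ is a division algebra, and split if $J$ is split. If $J$ is reduced but not split, the circled vertices are $1$ and $6$.
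\item A simply connected group of inner type $E_6$ in which the vertex $1$ is circled is isomorphic to $\Inv(J)$ for some reduced $J$.
\end{enumerate}
The variety $X_\Theta$ has an $L$-point if and only if every vertex of $\Theta$ is circled over $L$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{it:main}]
Let $F/k$ be a field extension. An $F_4$-torsor $E$ over $F$ corresponds to an Albert algebra $J$, and $\C(E)=\Spl(J)$.

For $E_6^{\simp}$, the map
\[
H^1(F,F_4\times\mu_3)\longrightarrow H^1(F,E_6^{\simp})
\]
is surjective \cite[\S3]{Ga}, where $\mu_3$ is the center. If $E$ is the image of a pair $(J,\lambda)$, then the twist of $E_6^{\simp}$ by $E$ is $\Inv(J)$. By \ref{para:borel} and \ref{para:indices}(2), we again have $\C(E)=\Spl(J)$.

In both cases Corollary~\ref{c:values} gives $\cd(E)\le8$, with equality when $J$ is a division algebra. Such algebras exist over suitable extensions of $k$. Indeed, let $A$ be a division algebra of degree $3$ over an extension $F_0/k$. The reduced norms of $A\otimes F_0(t)$ have degree in $t$ divisible by $3$, so the first construction $J(A,t)$ over $F_0(t)$ is a division algebra.
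\end{proof}

\subsection{Flag varieties}

\begin{proof}[Proof of Theorem~\ref{it:flag}]
By \ref{para:indices} and \ref{para:albert}(3), the class $\C(X_\Theta)$ equals $\Red(J)$ in case (2) and $\Spl(J)$ in case (3). If this class contains $F$, all of its canonical dimensions are $0$. Otherwise the assertions follow from Corollary~\ref{c:values}.

In case (1), let $\C'$ be the class of fields over which $f_5(J)$ vanishes. Then
\[
\C(X_{\{4\}})=\Red(J)\cap\C'.
\]
By \ref{para:albert}(1), every field in $\C'$ has an extension of degree $1$ or $3$ in $\C(X_{\{4\}})$. Lemma~\ref{l:pequiv} and Theorem~\ref{t:pfister} give $\cd_2(X_{\{4\}})=\cd_2(\C')=15$. Since $\dim X_{\{4\}}=15$, we conclude by \eqref{e:dim}.
\end{proof}

\subsection{The adjoint group of type $E_6$}

A torsor under $E_6^{\ad}$ may have a nontrivial Tits algebra, and then it does not come from an Albert algebra. For this group we obtain only the following bounds.

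\begin{prop}\label{p:adj}
We have $16\le\cd(E_6^{\ad})\le19$.
\end{prop}

\begin{proof}
The lower bound is the equality $\cd_3(E_6^{\ad})=16$ of \cite{Za}. Let $E$ be an $E_6^{\ad}$-torsor over $F$, let $G$ be the corresponding twist of $E_6^{\simp}$, and let $L\in\C(E)$. The flag variety $X_{\{1\}}$ of $G$ has dimension $16$ and has an $L$-point. So it has a point over a subfield $L_1\subset L$ with $\trdeg_FL_1\le16$.

By \ref{para:indices}(3), $G_{L_1}\cong\Inv(J)$ for a reduced Albert algebra $J$ over $L_1$, and $L$ splits $J$. By Corollary~\ref{c:values}(2), $J$ splits over a subextension $L_0$ of $L/L_1$ with $\trdeg_{L_1}L_0\le3$. Then $L_0\in\C(E)$ by \ref{para:borel}, and $\trdeg_FL_0\le19$.
\end{proof}

\begin{question}
Is $\cd(E_6^{\ad})=16$? More generally, is $\cd(G)=\max_p\cd_p(G)$ for every split simple group $G$ of exceptional type?
\end{question}

\begin{thebibliography}{KMRT98}

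\bibitem[BR05]{BR}
G.~Berhuy and Z.~Reichstein, \emph{On the notion of canonical dimension for algebraic groups}, Adv. Math. \textbf{198} (2005), 128--171.

\bibitem[CKM08]{CKM}
J.-L.~Colliot-Th\'el\`ene, N.~Karpenko and A.~Merkurjev, \emph{Rational surfaces and the canonical dimension of $\PGL_6$}, St. Petersburg Math. J. \textbf{19} (2008), 793--804.

\bibitem[EKM08]{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

\bibitem[Ga01]{Ga}
R.~S.~Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. \textbf{76} (2001), 684--711.

\bibitem[HKRT96]{HKRT}
D.~Haile, M.-A.~Knus, M.~Rost and J.-P.~Tignol, \emph{Algebras of odd degree with involution, trace forms and dihedral extensions}, Israel J. Math. \textbf{96} (1996), 299--340.

\bibitem[KM03]{KM03}
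N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of quadrics}, Invent. Math. \textbf{153} (2003), 361--372.

\bibitem[KM06]{KM06}
N.~Karpenko and A.~Merkurjev, \emph{Canonical $p$-dimension of algebraic groups}, Adv. Math. \textbf{205} (2006), 410--433.

\bibitem[KMRT98]{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem[Mc69]{Mc69}
K.~McCrimmon, \emph{The Freudenthal--Springer--Tits constructions of exceptional Jordan algebras}, Trans. Amer. Math. Soc. \textbf{139} (1969), 495--510.

\bibitem[Mc70]{Mc70}
K.~McCrimmon, \emph{The Freudenthal--Springer--Tits constructions revisited}, Trans. Amer. Math. Soc. \textbf{148} (1970), 293--314.

\bibitem[Me96]{Me96}
A.~Merkurjev, \emph{The norm principle for algebraic groups}, St. Petersburg Math. J. \textbf{7} (1996), 243--264.

\bibitem[Me09]{Me09}
A.~Merkurjev, \emph{Essential dimension}, in: Quadratic forms---algebra, arithmetic, and geometry, Contemp. Math. \textbf{493} (2009), 299--325.

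\bibitem[MS82]{MS}
A.~Merkurjev and A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem[PR96]{PR}
H.~Petersson and M.~Racine, \emph{Reduced models of Albert algebras}, Math. Z. \textbf{223} (1996), 367--385.

\bibitem[PSZ08]{PSZ}
V.~Petrov, N.~Semenov and K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 1023--1053.

\bibitem[Se95]{Se}
J.-P.~Serre, \emph{Cohomologie galoisienne: progr\`es et probl\`emes}, S\'eminaire Bourbaki, Exp. 783, Ast\'erisque \textbf{227} (1995), 229--257.

\bibitem[Ti66]{Ti}
J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9} (1966), 33--62.

\bibitem[Vo98]{Vo}
V.~E.~Voskresenski\u{\i}, \emph{Algebraic groups and their birational invariants}, Transl. Math. Monogr. 179, AMS, 1998.

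\bibitem[Za07]{Za}
K.~Zainoulline, \emph{Canonical $p$-dimensions of algebraic groups and degrees of basic polynomial invariants}, Bull. Lond. Math. Soc. \textbf{39} (2007), 301--304.

\end{thebibliography}

\end{document}
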